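\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\alph*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\PPP}{\mathtt P}
\newcommand{\EE}{\mathtt E}
\newcommand{\ei}{\mathtt{ei}}
\newcommand{\es}{\mathtt{es}}
\newcommand{\one}{\mathbf 1}
\newcommand{\D}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{\widetilde m}

\begin{document}

\title[Tightness and non-convergence of the maximum of BBM]{Tightness and non-convergence of the maximum of branching Brownian motion in inhomogeneous environment}
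\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study one-dimensional branching Brownian motion with an arbitrary locally integrable branching rate $\xi\ge0$. We show that its maximum is tight after re-centring if and only if $0<\sup_x\int_x^{x+1}\xi<\infty$, and we give tail bounds of optimal order which are uniform in time. We also show that, for bounded $\xi$ and offspring distributions with an exponential moment, convergence in distribution forces every limit of $\xi$ at $+\infty$ to be real analytic. For such offspring distributions, and in particular for binary branching, this proves the conjecture of \v Cern\'y, Drewitz and Oswald that the re-centred maximum does not converge in a mixing random environment.
\end{abstract}

\maketitle

\section{Introduction}

The fluctuations of the rightmost particle of branching Brownian motion (BBM) are well understood when the branching rate is constant \cite{KPP,McK,Br}. For rates which depend on the position of the particle, the known results rest on some structure of the rate. It may be a localised perturbation of a constant \cite{LS1,LS2,NS}, it may be periodic \cite{LTZ}, or it may be a sample of a bounded mixing process \cite{CDO,HRS}.

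In this article we show that tightness of the re-centred maximum needs no such structure, and we determine exactly for which rates it holds. We then show that convergence in distribution, by contrast, is a very rigid property.

\subsection{Homogeneous BBM and the F-KPP equation}

Let $M(t)$ be the position of the rightmost particle at time $t$. As a function of $t$ and of the starting point $x$, the probability $w^y(t,x)$ of the event $\{M(t)\ge y\}$ solves the Fisher--Kolmogorov--Petrovskii--Piskunov (F-KPP) equation with initial condition $\one_{[y,\infty)}$. For a constant rate, $w^y(t,x)$ depends only on $t$ and $y-x$. Convergence of the solution to a travelling wave \cite{KPP} therefore gives both tightness and convergence in distribution of the re-centred maximum.

\subsection{Random environment}

Without translation invariance, the roles of $x$ and $y$ separate. The transition front of $x\mapsto w^y(t,x)$ can be of unbounded width \cite{CDS}. Nevertheless \v Cern\'y, Drewitz and Oswald \cite[Theorem 2.1]{CDO} proved that $M(t)$ is tight around its quenched median, for almost every environment. They assume that the rate is stationary, $\psi$-mixing, locally H\"older continuous and bounded away from $0$ and $\infty$, that the offspring distribution has a second moment, and that the speed of the maximum exceeds a certain critical value. On the basis of simulations they conjectured that the re-centred maximum does not converge in distribution.

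For the analogous random walk model with bounded i.i.d.\ rates, Kriechbaum proved subsequential tightness \cite{Kr1}, and then annealed tightness around an explicit centring \cite{Kr2}, where the question of convergence is also raised. \v Cern\'y and Dalessi \cite{CDal} proved quenched tightness for that model. They also observed that the condition on the speed can be removed from \cite{CDO}. To our knowledge this is the strongest earlier tightness result in the present setting. It retains the other hypotheses and gives no tail estimates.

\section{Definition of the model and the main results}

An \emph{environment} is a locally integrable function $\xi:\R\to[0,\infty)$. Particles move as independent standard Brownian motions. A particle at $x$ branches at rate $\xi(x)$, and is then replaced by $k\ge1$ particles with probability $p_k$. We write $\PPP_x^\xi$ and $\EE^\xi_x$ for the law and expectation of the process started from one particle at $x$. Let $N(t)$ be the set of particles alive at time $t$, let $X^\nu_t$ be their positions, and put
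\[
M(t):=\sup\{X_t^\nu:\nu\in N(t)\}.
\]
If the population explodes, $N(t)$ consists of the particles of finite generation, and $M(t)$ may be $+\infty$. The set $N(t)$ is never empty, because the time integral of $\xi$ along a Brownian path is finite. The following is assumed throughout.

\begin{assumption}\label{a:LlogL}
$p_1<1$ and $\sum_k p_k\,k\ln k<\infty$.
\end{assumption}

We measure the size of an environment by
\[
\|\xi\|:=\sup_{x\in\R}\int_x^{x+1}\xi(z)\D z .
\]
If $\|\xi\|<\infty$, then $N(t)$ is finite, and for $t>0$ the law of $M(t)$ has full support and no atoms. We denote its median under $\PPP_0^\xi$ by $m(t)$, with $m(0)=0$. A \emph{centring} is any function $\tm:[0,\infty)\to\R$; it may depend on $\xi$.

\begin{theorem}\label{t:tight}
Let $\xi$ be an environment.
\begin{enumerate}
\item There is a centring $\tm$ such that $(M(t)-\tm(t))_{t\ge0}$ is tight under $\PPP_0^\xi$ if and only if $0<\|\xi\|<\infty$.
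\item If $0<\|\xi\|<\infty$, there are $c,C\in(0,\infty)$ such that for all $t\ge0$ and $r\ge1$,
\[
\PPP_0^\xi\big(M(t)\ge m(t)+r\big)\le Ce^{-cr},\qquad
\PPP_0^\xi\big(M(t)\le m(t)-r\big)\le Cr^{-1/2}.
\]
\item If in addition $\xi\ge\ei$ for a constant $\ei>0$, then for all $t,r\ge0$,
\[
\PPP_0^\xi\big(|M(t)-m(t)|\ge r\big)\le Ce^{-cr},
\]
where $c$ and $C$ depend only on $\ei$, an upper bound for $\|\xi\|$, and $(p_k)$.
\end{enumerate}
\end{theorem}

\begin{remark}
In the setting of \cite{CDO}, part (c) applies to every realisation of the environment, with deterministic constants. For a non-zero stationary ergodic environment, part (a) says that quenched tightness holds if and only if the random variable $\int_0^1\xi$ is essentially bounded. Exponential tails are the true order for constant rates \cite{Br}. The power $r^{-1/2}$ cannot be improved either, see Remark~\ref{r:sharp}.
\end{remark}

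Our second result needs a stronger moment condition, which holds for binary branching.

\begin{assumption}\label{a:exp}
$\sum_kp_k(1+2\eps_0)^k<\infty$ for some $\eps_0>0$.
\end{assumption}

\begin{theorem}\label{t:rigid}
Let Assumption~\ref{a:exp} hold and let $\xi$ be bounded. Suppose that, for some centring $\tm$, $M(t)-\tm(t)$ converges in distribution under $\PPP^\xi_0$ as $t\to\infty$. If $y_n\to+\infty$ and $\xi(y_n+\cdot)\to\eta$ in $L^1_{\rm loc}(\R)$, then $\eta$ agrees almost everywhere with a function which is bounded and holomorphic in a strip around the real axis.
\end{theorem}

We apply this to random environments. The next assumption is implied by \cite[Assumption~1]{CDO}.

\begin{assumption}\label{a:env}
Under $\PP$, $\xi$ is a non-negative stationary ergodic process with continuous paths, $\xi(0)$ is not a.s.\ constant, and $\es:=\operatorname{ess\,sup}\xi(0)<\infty$. There are numbers $\psi(k)\to0$ such that
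\[
\big|\E[Z\mid\xi(x),x\le0]-\E[Z]\big|\le\psi(k)\,\E[|Z|]
\]
for every integrable $Z$ which is measurable with respect to $(\xi(x))_{x\ge k}$.
\end{assumption}

\begin{corollary}\label{c:conj}
Let Assumption~\ref{a:env} hold, and suppose that
\begin{enumerate}
\item Assumption~\ref{a:exp} holds, or
\item $\PP(\xi\ge\es-\eps\text{ on }[0,L])>0$ for all $\eps,L>0$.
\end{enumerate}
Then, for $\PP$-a.e.\ $\xi$, there is no centring $\tm$ for which $M(t)-\tm(t)$ converges in distribution under $\PPP_0^\xi$.
\end{corollary}

This proves the conjecture of \cite{CDO} for all environments considered there when the offspring distribution has an exponential moment, and for all offspring distributions considered there when (b) holds. We do not settle it when (a) and (b) both fail. Nor do we know whether Assumption~\ref{a:LlogL} can be weakened to a finite mean in Theorem~\ref{t:tight}.

\subsection{Strategy of the proof}

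We use the following reduction from \cite{CDO}. Once $w^y(t,0)$ is away from $0$, it comes close to $1$ within a bounded time. Tightness thus follows if a delay in time can be compensated by a bounded shift of $y$, that is, if
\begin{equation}\label{e:goal}
w^{y+\Delta}(t+s,0)\le w^y(t,0)\qquad\text{for }\Delta\ge\Delta_0(s).
\end{equation}
By the Sturmian principle it suffices to prove this inequality at one point to the left of the origin.

In \cite{CDO} this is done at a prescribed point, by sharp large deviation estimates which rely on the mixing of the environment. We do not prescribe the point. Instead we integrate both solutions against a rapidly decreasing eigenfunction $\varphi$ of the linearised equation. The linear evolution multiplies such integrals by exactly $e^{\lambda t}$, and the non-linearity costs only a constant factor, since the integrals are carried by the region where the solutions are tiny. This gives \eqref{e:goal} with $\Delta_0(s)$ linear in $s$.

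For Theorem~\ref{t:rigid} we first show that convergence forces the centring to move at an asymptotically constant speed. The law of the maximum then looks the same from every base point, which is a non-linear equation for $\eta$. This equation turns out to be elliptic: on a small scale $h$, high order differences of $y\mapsto w^y(t,0)$ equal $h^3$ times a wavelet coefficient of the environment, up to a smaller error. We deduce analyticity by running one iteration simultaneously on the real line and in a complex strip, an idea which goes back to Hopf \cite{Hopf}.

\subsubsection*{Organisation of the article}
Section~\ref{s:pre} collects standard tools. Section~\ref{s:tilt} constructs the weight $\varphi$, and Section~\ref{s:dep} uses it to compare solutions. Theorem~\ref{t:tight} is proved in Section~\ref{s:tight}. Section~\ref{s:pert} contains the small-scale expansion, and Section~\ref{s:non} the proofs of Theorem~\ref{t:rigid} and Corollary~\ref{c:conj}.

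\subsubsection*{Notational conventions}
Constants $c,C\in(0,\infty)$ may change from line to line, while numbered ones are fixed. In Sections~\ref{s:pre}--\ref{s:dep} we assume $\|\xi\|<\infty$, and constants depend on $\xi$ only through an upper bound for $\|\xi\|$ (for $\sup\xi$ in Lemma~\ref{l:complex}). We write $g_t$ for the centred Gaussian density of variance $t$, and $\Phi$ for the standard Gaussian distribution function. Under $P_x$, $X$ is a Brownian motion started at $x$, $H_y$ is its hitting time of $y$, and $A_t:=\int_0^t\xi(X_s)\D s$. A locally bounded map between complex Banach spaces is holomorphic if it is holomorphic along complex lines; Cauchy's estimates then bound its derivatives.

\section{Preliminaries}\label{s:pre}

\subsection{The F-KPP equation and its linearisation}

Since $g_s*\xi\le\|\xi\|(1+s^{-1/2})$, Khasminskii's lemma and the Markov property give, for every $\theta>0$,
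\begin{equation}\label{e:khas}
\sup_xE_x[e^{\theta A_t}]\le2e^{C(\theta)t},\qquad t\ge0 .
\end{equation}
Put $\alpha:=1-p_1$, $\beta:=\sum_kkp_k-1$ and $F(w):=1-w-\sum_kp_k(1-w)^k$. On $[0,1]$ the function $F$ is concave, $F(0)=F(1)=0$, $F'(0)=\beta$, $|F'|\le\beta$, and
\begin{equation}\label{e:F}
F(w)\ge\alpha w(1-w).
\end{equation}
The function $\vartheta(w):=\beta-F(w)/w$ is non-decreasing with values in $[0,\beta]$, and $\vartheta(w)\le\sum_kkp_k\min(1,kw)$. So Assumption~\ref{a:LlogL} yields
\begin{equation}\label{e:dini}
\sum_{n\ge0}\vartheta\big(1\wedge6e^{-n}\big)<\infty .
\end{equation}

For measurable $f:\R\to[0,1]$ let
\begin{equation}\label{e:mckean}
S_tf(x):=1-\EE_x^\xi\Big[\prod_{\nu\in N(t)}\big(1-f(X^\nu_t)\big)\Big].
\end{equation}
Conditioning on the first branching gives McKean's representation \cite{McK}: $w(t,\cdot)=S_tf$ is the unique $[0,1]$-valued solution of
\begin{equation}\label{e:KPP}\tag{F-KPP}
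\partial_tw=\tfrac12\partial_x^2w+\xi F(w),\qquad w(0,\cdot)=f .
\end{equation}
Equations are understood in the mild sense, here $w(t)=g_t*f+\int_0^tg_{t-s}*(\xi F(w(s)))\D s$. The maps $S_t$ form a semigroup, and $S_tf$ is non-decreasing in $f$ and in $\xi$. We write
\[
w^y(t,x):=S_t\one_{[y,\infty)}(x)=\PPP^\xi_x(M(t)\ge y).
\]

If $|q(t,x)|\le C\xi(x)$ and $D_0$ is bounded, the solution of $\partial_tD=\frac12\partial_x^2D+qD$ with $D(0,\cdot)=D_0$ is given by the Feynman--Kac formula
\begin{equation}\label{e:FK}
D(t,x)=E_x\Big[e^{\int_0^tq(t-s,X_s)\D s}D_0(X_t)\Big].
\end{equation}
This applies to a solution $w$ of \eqref{e:KPP}, with $q=\xi F(w)/w$. It applies to $1-w$, with $q=-\xi F(w)/(1-w)\le-\alpha\xi w$. It also applies to the difference of two solutions, because $F$ is Lipschitz. In particular
\begin{equation}\label{e:lin}
g_t*f\le S_tf\le U_tf,\qquad\text{where }U_tf(x):=E_x[e^{\beta A_t}f(X_t)].
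\end{equation}
By \eqref{e:khas} and the Cauchy--Schwarz inequality there is $C_1$ such that, for all $K\ge0$,
\begin{equation}\label{e:upper}
w^y(t,x)\le2e^{(C_1+K^2)t+K(x-y)} .
\end{equation}
Hence $0\le m(t)\le(C_1+1)t+\ln4$. With $V_0:=C_1+3$ we get $m(t)\le V_0t$ for $t\ge1$.

\subsection{Sturmian principle}

We need the classical single crossing property, see \cite{EW,Nad}. As our coefficients may be unbounded, we recall its proof by the path switching argument of Karlin and McGregor \cite{KM}.

\begin{lemma}\label{l:sturm}
Let $D$ be given by \eqref{e:FK}, where $D_0\le0$ on $(-\infty,y)$ and $D_0\ge0$ on $(y,\infty)$. Let $t>0$ and $x<x'$. Then $D(t,x)\ge0$ implies $D(t,x')\ge0$, and $D(t,x')\le0$ implies $D(t,x)\le0$.
\end{lemma}

\begin{proof}
Let $D_\pm$ be the right-hand side of \eqref{e:FK} for the positive and negative part of $D_0$. Each of them is either identically zero or strictly positive, so we may assume that both are positive. Write $D_+(x)D_-(x')$ as an expectation over independent Brownian motions started at $x$ and $x'$. Only pairs whose order is reversed at time $t$ contribute, and such pairs meet. Exchanging the two paths after their first meeting preserves their joint law and the product of the exponential weights. Hence $D_+(x)D_-(x')\le D_-(x)D_+(x')$, that is, $D_+/D_-$ is non-decreasing.
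\end{proof}

\section{An exponential weight and the tilted measure}\label{s:tilt}

Positive eigenfunctions and the associated changes of measure are standard in this subject, see \cite{Fr} and \cite[Section 4]{CDO}. We use them only for large eigenvalues. Fix $y\in\R$ and $\kappa\ge\kappa_0:=16\beta\|\xi\|+2V_0$, and put $\lambda:=\kappa^2/2$.

\begin{lemma}\label{l:phi}
There is a positive function $\varphi$ with locally absolutely continuous derivative such that
\[
\tfrac12\varphi''+\beta\xi\varphi=\lambda\varphi\ \text{ a.e.},\qquad-\kappa\le\varphi'/\varphi\le-\kappa/2,\qquad\varphi(y)=1 .
\]
\end{lemma}

\begin{proof}
Let $R:=8\beta\|\xi\|\le\kappa/2$. Consider the equation
\[
\varrho(x)=\int_x^\infty e^{-2\kappa(z-x)}\big(\varrho(z)^2+2\beta\xi(z)\big)\D z .
\]
If $0\le\varrho\le R$, the right-hand side lies between $0$ and $R^2/(2\kappa)+4\beta\|\xi\|\le R$. On this set it is a contraction for the supremum norm, with constant $R/\kappa$. The fixed point satisfies $\varrho'=2\kappa\varrho-\varrho^2-2\beta\xi$. Take $\varphi(x):=\exp\int_y^x(\varrho-\kappa)$.
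\end{proof}

The bounds on $\varphi'/\varphi$ show that, for $V>0$,
\begin{equation}\label{e:near}
\int_{y-Vt}^\infty\varphi(x)\D x\le2e^{\kappa Vt}\le2e^{\lambda t/2}\qquad\text{if }\kappa\ge4V .
\end{equation}
By It\^o's formula, $Z_t:=e^{\beta A_t-\lambda t}\varphi(X_t)/\varphi(X_0)$ is the Girsanov density for the bounded drift $\varphi'/\varphi$. Let $\widetilde P_z$ be the corresponding tilted measure. Under it, $X_s\le z+B_s-\kappa s/2$ for a standard Brownian motion $B$. Brownian motion is reversible with respect to Lebesgue measure, so \eqref{e:FK} gives
\begin{align}
\int\varphi\,U_tf&=e^{\lambda t}\int\varphi f,\label{e:eigen}\\
\int\varphi(x)w^y(t,x)\D x&=e^{\lambda t}\int_y^\infty\varphi(z)\,\widetilde E_z\Big[e^{-\int_0^t\xi(X_s)\vartheta(w^y(s,X_s))\D s}\Big]\D z .\label{e:rev}
\end{align}

\begin{lemma}\label{l:mass}
There is $c_1=c_1(\kappa)>0$ such that $\int\varphi(x)w^y(t,x)\D x\ge c_1e^{\lambda t}$ for all $t\ge0$.
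\end{lemma}

\begin{proof}
By \eqref{e:rev} and Jensen's inequality it suffices to bound
\begin{equation}\label{e:loss}
\widetilde E_z\Big[\int_0^\infty\xi(X_s)\vartheta(w^y(s,X_s))\D s\Big]
\end{equation}
uniformly in $z\in[y,y+1]$. For such $z$, \eqref{e:upper} with $K=1$ and $\kappa\ge2V_0$ give $w^y(s,X_s)\le6e^{B_s-2s}$. For $s\in[n,n+1]$ this is at most $6e^{-n}$, outside the event $\{\sup_{s\le n+1}B_s>n\}$, whose probability is at most $Ce^{-n/2}$. Moreover,
\[
\widetilde E_z[(A_{n+1}-A_n)^2]\le\sup_xE_x[Z_1A_1^2]\le C(\kappa)
\]
by \eqref{e:khas}. So the interval $[n,n+1]$ contributes at most $C\vartheta(1\wedge6e^{-n})+Ce^{-n/4}$ to \eqref{e:loss}. This is summable by \eqref{e:dini}.
\end{proof}

\section{Dependence of solutions on the initial condition}\label{s:dep}

The next proposition is the key to Theorem~\ref{t:tight}. It takes the place of \cite[Lemma 6.1]{CDO}.

\begin{proposition}\label{p:key}
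For every $V>0$ there are $C_2<\infty$ and $t_0\ge1$ such that
\[
w^{y+\Delta}(t+s,x)\le w^y(t,x)
\]
for all $y\in\R$, $t\ge t_0$, $s\ge0$, $\Delta\ge C_2(1+s)$ and $x\ge y-Vt$.
\end{proposition}

\begin{proof}
Take $\kappa:=\kappa_0\vee4V$ and $f:=w^{y+\Delta}(s,\cdot)$. Given $\delta\in(0,1)$, \eqref{e:upper} with $K=2\kappa$ shows that $f(x)\le1\wedge\delta e^{2\kappa(x-y)}$ once $C_2$ is large enough. For $x\ge y$ we bound this by $\delta^{1/8}e^{\kappa(x-y)/4}$. Lemma~\ref{l:phi} then gives $\int\varphi f\le C\delta^{1/8}$, and we fix $\delta$ so that this is at most $c_1/2$.

Let $D(t,\cdot):=w^y(t,\cdot)-S_tf$. By Lemma~\ref{l:mass}, \eqref{e:lin}, \eqref{e:eigen}, \eqref{e:near} and $D\le1$,
\[
\int_{-\infty}^{y-Vt}\varphi(x)D(t,x)\D x\ge\frac{c_1}2e^{\lambda t}-2e^{\lambda t/2}.
\]
This is positive for $t\ge t_0$, so $D(t,x^*)>0$ for some $x^*<y-Vt$. The initial condition $\one_{[y,\infty)}-f$ is non-positive to the left of $y$ and non-negative to the right of $y$. By Lemma~\ref{l:sturm}, $D(t,x)\ge0$ for all $x\ge x^*$.
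\end{proof}

For Theorem~\ref{t:rigid} we need a version for complex initial conditions. Given $K\ge1$, put $\omega(x):=1\wedge e^{Kx}$. Let $\mathcal X$ be the Banach space of measurable $f:\R\to\C$ with $\|f\|_\omega:=\sup|f|/\omega<\infty$.

\begin{lemma}\label{l:complex}
Let Assumption~\ref{a:exp} hold and $\xi\le\es$. For every $V>0$ there are $K\ge1$, $\delta\in(0,\eps_0)$ and $t_0<\infty$ with the following property. Let $f_*\in\mathcal X$ be real with $\frac12\one_{[0,\infty)}\le f_*\le1$. For $y\in\R$, $t\ge t_0$ and $x\ge y-Vt$, formula \eqref{e:mckean} defines a holomorphic function
\[
f\mapsto S_t[f(\cdot-y)](x)
\]
on the ball $\{\|f-f_*\|_\omega<\delta\}$, and this function is bounded by $2$.
\end{lemma}

\begin{proof}
By shifting the environment we may take $y=0$. For $0<2\delta\le\eps\le1/4$ let
\[
f_0:=\eps\one_{[0,\infty)}-\delta\omega\one_{(-\infty,0)} .
\]
Every $f$ in the ball satisfies $|1-f|\le1-f_0$. The product in \eqref{e:mckean} is a polynomial in $f$, so by dominated convergence it suffices to prove
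\begin{equation}\label{e:prod}
\EE_x^\xi\Big[\prod_{\nu\in N(t)}(1-f_0(X^\nu_t))\Big]\le1,\qquad t\ge t_0,\ x\ge-Vt .
\end{equation}

Let $\widehat F$ be continuous, equal to $F$ on $[-\eps_0,1]$, and constant on the two remaining half-lines. It is Lipschitz and $|\widehat F(w)-\beta w|\le Cw^2$. Let $w$ solve \eqref{e:KPP} with $\widehat F$ in place of $F$ and with initial condition $f_0$. By \eqref{e:FK} we have $w\le1$ and, with $C_3:=\es\operatorname{Lip}(\widehat F)$,
\begin{equation}\label{e:neg}
|w(t,\cdot)|\le\eps e^{C_3t}g_t*\omega,\qquad w(t,x)\ge-\delta e^{C_3t}\big(1\wedge e^{x+t/2}\big).
\end{equation}
We may increase $V$ so that $V\ge C_3+1$. Fix $\kappa\ge\kappa_0\vee4V$ with $\kappa^2>36C_3$, and put $K:=2\kappa$.

We have $g_s*\omega(x)\le1\wedge e^{2\kappa x/3+2\kappa^2s/9}$. Therefore $\int\varphi\,w(s)^2\le C\eps^2e^{(2C_3+4\kappa^2/9)s}$, and $2C_3+4\kappa^2/9<\lambda$. Duhamel's formula with respect to $U_t$ and \eqref{e:eigen} give
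\[
e^{-\lambda t}\int\varphi\,w(t)\ge\int\varphi f_0-C\int_0^te^{-\lambda s}\int\varphi\,w(s)^2\D s\ge\frac{\eps}{2\kappa}-C\eps^2 .
\]
Fix $\eps$ so that the right-hand side is positive. By \eqref{e:near} there is $t_0$, independent of $\delta$, such that for $t\ge t_0$ the function $w(t,\cdot)$ is positive somewhere to the left of $-Vt$. By Lemma~\ref{l:sturm},
\begin{equation}\label{e:pos}
w(t,x)\ge0,\qquad t\ge t_0,\ x\ge-Vt .
\end{equation}

Now take $\delta<\eps_0e^{-C_3t_0}$. Then $w\ge-\eps_0$ everywhere: use \eqref{e:neg} if $t\le t_0$ or $x\le-Vt$, and \eqref{e:pos} otherwise. So $\widehat F(w)=F(w)$, and $u:=1-w\ge0$ solves
\[
u(t,x)=E_x\Big[e^{-A_t}(1-f_0(X_t))+\int_0^te^{-A_s}\xi(X_s)\sum_kp_k\,u(t-s,X_s)^k\D s\Big].
\]
Iterating this equation from $0$ gives the left-hand side of \eqref{e:prod}, restricted to genealogies with a bounded number of generations. That left-hand side is therefore the minimal non-negative solution. It is at most $u$, and \eqref{e:prod} follows from \eqref{e:pos}.
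\end{proof}

\section{Proof of the tightness criterion}\label{s:tight}

It remains to quantify how fast solutions grow at the origin. Let $\xi_0\le\xi$ be a bounded environment and $I=(-L,L)$. Let $\gamma$ be the principal Dirichlet eigenvalue of $\frac12\partial_x^2+\frac\alpha2\xi_0$ on $I$. Let $\chi$ be its positive eigenfunction, normalised by $\max\chi=1$ and extended by zero.

\begin{lemma}\label{l:sub}
If $\|\xi\|>0$, one can choose $\xi_0$ and $L$ so that $\gamma>0$. If $\|\xi\|=\infty$, one can make $\gamma$ arbitrarily large. Whenever $\gamma>0$,
\begin{gather}
f\ge\eps\chi\quad\text{implies}\quad S_sf\ge\big(\eps e^{\gamma s}\wedge\tfrac12\big)\chi\quad\text{for all }s\ge0,\label{e:sub}\\
\liminf_{t\to\infty}\PPP_0^\xi\big(M(2t)\ge\sqrt\gamma\,t\big)>0 .\label{e:speed}
\end{gather}
\end{lemma}

\begin{proof}
For the first claim, take $\xi_0=\xi\wedge1$ and the test function $(1-|x|/L)^+$ in the Rayleigh quotient, with $L$ large. For the second, take $\xi_0=\xi\wedge n$ and a test function which equals $1$ on a unit interval where $\xi$ has a large integral, and decreases linearly to $0$ on the two adjacent unit intervals.

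By monotonicity in $\xi$, we may assume $\xi=\xi_0$ in the rest of the proof. By \eqref{e:F}, $F(w)\ge\alpha w/2$ on $[0,1/2]$. So $(\eps e^{\gamma s}\wedge\frac12)\chi$ is a subsolution of \eqref{e:KPP}, and \eqref{e:sub} follows from the comparison principle. For $y=\sqrt\gamma\,t$ and large $t$, we have $w^y(t,x)\ge P_x(X_t\ge y)\ge e^{-\gamma t}$ on $I$. Hence $w^y(2t,0)\ge\chi(0)/2$.
\end{proof}

The following is a quantitative form of \cite[Corollary 3.6]{CDO}.

\begin{lemma}\label{l:grow}
Let $0<\|\xi\|<\infty$. There is $C_4$ such that, if $t\ge1$, $\theta\ge0$ and $w^y(t,0)\ge e^{-\theta}$, then
\[
1-w^y\big(t+C_4(1+\theta)+s,0\big)\le\rho(s),\qquad s>0,
\]
where $\rho(s)=Cs^{-1/2}$. If $\xi\ge\ei>0$, one can take $\rho(s)=Ce^{-cs}$, and all constants depend only on the quantities listed in Theorem~\ref{t:tight}(c).
\end{lemma}

\begin{proof}
Write $w=w^y$, and fix $\xi_0,L$ with $\gamma>0$. By \eqref{e:lin}, \eqref{e:khas} and the Cauchy--Schwarz inequality, $w(t,0)^2\le C\,g_1*w(t-1)(0)$. Since $g_2(x-z)\ge2^{-1/2}e^{-x^2/2}g_1(z)$, it follows that
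\[
w(t+1,x)\ge g_2*w(t-1)(x)\ge ce^{-2\theta},\qquad x\in I .
\]
By \eqref{e:sub}, $w(t'+s,\cdot)\ge\chi/2$ for all $s\ge0$, where $t':=t+C_4(1+\theta)$ and $C_4$ is large enough.

Put $\xi_1:=\frac\alpha2\xi_0\chi$, which is not a.e.\ zero. Formula \eqref{e:FK} for $1-w$ gives
\[
1-w(t'+s,0)\le h(s,0),\qquad h(s,x):=E_x\big[e^{-\int_0^s\xi_1(X_r)\D r}\big].
\]
The function $h$ decreases in $s$. So for $s\ge1$,
\[
1\ge1-h(s,0)=\int_0^sg_r*\big(\xi_1h(s-r)\big)(0)\D r\ge c\sqrt s\int\xi_1(x)h(s,x)\D x .
\]
Thus $h(s,x)\le Cs^{-1/2}$ for some $x\in I$. Then $h(2s,0)\le P_0(H_x>s)+h(s,x)\le Cs^{-1/2}$.

If $\xi\ge\ei$, take $\xi_0\equiv\ei$. Then $\chi(0)=1$, and \eqref{e:sub} holds for all translates of $\chi$. Using the lower bound in \eqref{e:lin} for time $s$, and then \eqref{e:sub} around $x$ for time $s$, we get
\[
w(t'+2s,x)\ge\big(cs^{-1/2}e^{\gamma s-(|x|+2L)^2/(2s)}\big)\wedge\tfrac12 .
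\]
So $w(t'+s,x)\ge1/2$ for $s\ge C$ and $|x|\le\sqrt\gamma\,s/2$. Formula \eqref{e:FK} for $1-w$ on the time interval $[t'+s/2,t'+s]$ now gives, for $s\ge2C$,
\[
1-w(t'+s,0)\le e^{-\alpha\,\ei\,s/4}+P_0\Big(\sup_{r\le s/2}|X_r|>\sqrt\gamma\,s/4\Big)\le Ce^{-cs}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tight}]
We first prove (b) and (c), which contain the sufficiency in (a). Take $V=V_0$ in Proposition~\ref{p:key}. For $t\le t_0$, the median is bounded and both tails are at most $Ce^{-r}$, by \eqref{e:lin} and \eqref{e:upper}. Let $t\ge t_0$. Since $m(t)\le V_0t$, the proposition applies at $x=0$ for every $y\le m(t)$.

For the upper tail, write $w^{m(t)+r}(t,0)=e^{-\theta}$ and fix $s_0$ with $\rho(s_0)<1/2$. By Lemma~\ref{l:grow},
\[
w^{m(t)+r}\big(t+C_4(1+\theta)+s_0,0\big)>\tfrac12=w^{m(t)}(t,0).
\]
Proposition~\ref{p:key} forces $r<C_2(1+s_0+C_4(1+\theta))$, that is, $\theta\ge cr-C$.

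For the lower tail, let $r=C_2(1+2C_4+s)$ with $s>0$. Proposition~\ref{p:key} and Lemma~\ref{l:grow} with $\theta=1$ give
\[
w^{m(t)-r}(t,0)\ge w^{m(t)}(t+2C_4+s,0)\ge1-\rho(s).
\]
This proves (b) and (c).

We turn to necessity. If $\|\xi\|=0$, then $M$ is a Brownian motion and no centring makes it tight. Suppose that $\|\xi\|=\infty$ and that $M(t)-\tm(t)$ is tight. For $t\ge1$ and $y\in\R$ let $u(x):=\PPP^\xi_x(M(t-1)<y)$. Following one line of descent up to time $1$, or forbidding branching up to time $2$, we obtain
\[
\PPP^\xi_0(M(t)<y)\le E_0[u(X_1)],\qquad\PPP^\xi_0(M(t+1)<y)\ge E_0[e^{-A_2}u(X_2)] .
\]
As $A_2<\infty$ a.s., the law of $X_1$ is absolutely continuous with respect to $E_0[e^{-A_2};X_2\in\cdot\,]$. Hence there is $\delta>0$, independent of $t$ and $y$, such that $\PPP^\xi_0(M(t)<y)\ge1/2$ implies $\PPP_0^\xi(M(t+1)<y)\ge\delta$.

Choose $r$ with $\PPP^\xi_0(|M(t)-\tm(t)|\ge r)<\delta\wedge\frac12$ for all $t$. Taking $y=\tm(t)+r$ gives $\tm(t+1)\le\tm(t)+2r$. Consequently $\PPP^\xi_0(M(2n)\ge5rn)\to0$. This contradicts \eqref{e:speed}, since $\gamma$ can be taken larger than $25r^2$.
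\end{proof}

\begin{remark}\label{r:sharp}
Let $0<\|\xi\|<\infty$ and $\xi=0$ on $(-\infty,1]$. For $t\ge1$, the initial particle stays below $1$ up to time $t$ with probability at least $ct^{-1/2}$, and then $M(t)\le1$. By \eqref{e:speed} and tightness, $m(t)\ge ct$ for large $t$. Taking $t=Cr$ gives $\sup_t\PPP_0^\xi(M(t)\le m(t)-r)\ge cr^{-1/2}$ for all $r\ge1$.
\end{remark}

\section{Perturbations of the position of the jump}\label{s:pert}

In this section Assumption~\ref{a:exp} holds, and $\es$, $K$, $\delta$ are as in Lemma~\ref{l:complex}. Constants may depend on them. On the $\eps_0$-neighbourhood of $[0,1]$ in $\C$, the function $F$ is holomorphic and $F'$, $F''$ are bounded.

\subsection{Short-time solutions with complex coefficients}

Let $T\le1/2$ and $\ell(s):=(s/T-1)^+$. For $a\in\C$ with $|a|<T$ and $0\le r<s\le2T$, put
\[
g^a_{r,s}(x):=g_{s-r}\big(x-a(\ell(s)-\ell(r))\big).
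\]
These kernels form a convolution semigroup and do not depend on $a$ for $s\le T$. We have $|g_s(x-z)|\le Cg_{2s}(x)$ for complex $|z|\le\sqrt s$, and $\omega(x')\le e^{K|x-x'|}\omega(x)$. It follows that convolution with $g^a_{r,s}$ is holomorphic in $a$ and has norm at most $C$ on $\mathcal X$, uniformly in $T$. It also follows that
\begin{equation}\label{e:Phi}
\big\|\Phi((\cdot-z)/\sqrt s)-\Phi(\cdot/\sqrt s)\big\|_\omega\le C|z|/\sqrt s,\qquad z\in\C,\ |z|\le\sqrt s\le1 .
\end{equation}

For measurable $W:[0,2T]\times\R\to\C$ with $\|W\|_\infty<\es+1$ and small real $z$, consider
\begin{equation}\label{e:E}
u(s)=\Phi\Big(\frac{\cdot-z-a\ell(s)}{\sqrt s}\Big)+\int_0^sg^a_{r,s}*\big(W(r)F(u(r))\big)\D r,\qquad0<s\le2T .
\end{equation}
For $a=0$ and $W(s,\cdot)=\xi$ the solution is $w^z$. The parameter $a$ adds a drift during $[T,2T]$, which will serve to undo a translation of the environment.

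Fix $T$ small, and then $a_0\in(0,T)$ small. For $|a|,|z|<a_0$, the first term in \eqref{e:E} takes values in $[0,1]$ for $s\le T$, and is within $\delta/8$ of $\Phi(\cdot/\sqrt s)$ in $\mathcal X$ for $s\ge T$. The right-hand side is a contraction on the set of functions within $\delta/8$ of this first term, in the norm $\sup_s\|\cdot\|_\omega$. So \eqref{e:E} has a solution $u^z=u^z_{a,W}$, which is holomorphic in $(a,W)$ and satisfies
\[
\|u^z(2T)-f_*\|_\omega\le\delta/4,\qquad f_*:=\Phi(\cdot/\sqrt{2T}).
\]
By Gronwall's lemma it is the only solution with values in the $\eps_0$-neighbourhood of $[0,1]$. Let $\mathcal B:=\{f\in\mathcal X:\|f-f_*\|_\omega<\delta\}$. This is a ball as in Lemma~\ref{l:complex}.

For $|Q|\le(\es+1)\sup|F'|$ define
\[
\mathcal K_Qv(s):=\int_0^sg^a_{r,s}*(Q(r)v(r))\D r,\qquad|v|_\nu:=\sup_{0<s\le2T}s^\nu\|v(s)\|_\omega .
\]
We take $T$ so small that $\mathcal K_Q$ has norm at most $1/2$ for each of $|\cdot|_0$, $|\cdot|_{1/2}$, $|\cdot|_{3/4}$. From now on constants may depend on $T$.

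\subsection{The expansion}

Write $\Delta_h\Psi:=\sum_{j=0}^{32}(-1)^j\binom{32}j\Psi(jh)$. The function $F_\Phi:=F\circ\Phi$ is a Schwartz function with Gaussian decay. Define
\begin{equation}\label{e:Theta}
\Theta(x):=\int_0^\infty\sum_{j=0}^{32}(-1)^j\binom{32}jF_\Phi\Big(-\frac{x+j}{\sqrt r}\Big)\D r,\qquad\Theta_h:=h^{-1}\Theta(\cdot/h).
\end{equation}
The $L^1(\mathrm dx)$-norm of the integrand is at most $C(r^{1/2}\wedge r^{-31/2})$. So $\Theta\in L^1$ and $\int\Theta=0$. For $k>0$, its Fourier transform is
\[
\widehat\Theta(k)=c_\Theta\,(1-e^{ik})^{32}k^{-3},\qquad c_\Theta:=2\int_0^\infty u^2\widehat{F_\Phi}(-u)\D u .
\]
By Fourier inversion, $\operatorname{Re}c_\Theta=-2\pi F_\Phi''(0)=-F''(1/2)>0$. Since $\Theta$ is real,
\begin{equation}\label{e:elliptic}
\widehat\Theta\text{ is smooth and non-zero on }\{0<|k|<2\pi\}.
\end{equation}

\begin{lemma}\label{l:expand}
Let $G:\mathcal B\to\C$ be holomorphic with $|G|\le4$, and put $\Psi(z):=G(u^z_{a,W}(2T))$. Then $|\Psi(z)-\Psi(0)|\le C|z|$, and $\Psi'(0)$ exists. If $W(s,\cdot)=W_0$ for all $s\le T$, then for $0<h\le c$,
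\[
\big|h^{-3}\Delta_h\Psi+\Psi'(0)\,(\Theta_h*W_0)(0)\big|\le Ch^{1/10}.
\]
The constants do not depend on $G$, $a$ or $W$.
\end{lemma}

\begin{proof}
Write $\mathbf g(s):=g^a_{0,s}$. The bounds $\|\partial_xg_s\|_\omega\le Cs^{-1}$ and $\|\partial_sg_s\|_\omega\le Cs^{-3/2}$, together with the semigroup property when $s>T$, give
\begin{equation}\label{e:kernel}
|\mathbf g|_{1/2}\le C,\qquad\|g^a_{r,s}(\cdot-x)-\mathbf g(s)\|_\omega\le Ce^{K|x|}\big(|x|s^{-1}+rs^{-3/2}\big)\quad\text{for }r\le\frac{s\wedge T}2 .
\end{equation}
Put $Q_0:=WF'(u^0)$ and $\Gamma:=(I-\mathcal K_{Q_0})^{-1}\mathbf g$, so that $|\Gamma|_{1/2}\le C$. If $D=D^0+\mathcal K_QD$ and $J\in\C$, then
\[
(I-\mathcal K_Q)(D-J\Gamma)=D^0-J\mathbf g+J(\mathcal K_Q-\mathcal K_{Q_0})\Gamma .
\]
Consequently,
\begin{equation}\label{e:point}
\|D(2T)-J\Gamma(2T)\|_\omega\le C|D^0-J\mathbf g|_{3/4}+C|J|\sup_ss^{1/4}\|Q(s)-Q_0(s)\|_\infty .
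\end{equation}
We apply this twice. Each time $D$ is a difference of two functions, and $Q$ is $W$ times the corresponding difference quotient of $F$.

\emph{Step 1: moving the jump.} Let $D=u^z-u^0$ and $J=-z$. Here $D^0(s)=-\int_0^zg^a_{0,s}(\cdot-x)\D x$. Thus $|D|_{1/2}\le C|z|$. Since $D$ is also bounded,
\begin{equation}\label{e:Lip}
\|u^z(s)-u^0(s)\|_\omega\le C\big(1\wedge|z|s^{-1/2}\big)\le C|z|^{1/2}s^{-1/4}.
\end{equation}
The same bound holds for $\|Q(s)-Q_0(s)\|_\infty$. By \eqref{e:kernel},
\[
\|D^0(s)+z\mathbf g(s)\|_\omega\le C|z|\big(s^{-1/2}\wedge|z|s^{-1}\big)\le C|z|^{3/2}s^{-3/4}.
\]
So \eqref{e:point} gives $u^z(2T)=u^0(2T)-z\Gamma(2T)+O(|z|^{3/2})$ in $\mathcal X$. The first two derivatives of $G$ are bounded on the ball of radius $\delta/2$ around $f_*$. This proves the first two claims, with
\begin{equation}\label{e:der}
\Psi'(0)=-G'(u^0(2T))\,\Gamma(2T).
\end{equation}

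\emph{Step 2: switching off the branching.} Put $\tau:=h^{9/5}$. For small $h$ we have $32h\le\sqrt\tau$ and $\tau\le T/2$. Let $0\le z\le32h$, and let $\bar u^z$ solve \eqref{e:E} with $W\one_{\{s>\tau\}}$ in place of $W$. Then $D=u^z-\bar u^z$ satisfies $D=D^0+\mathcal K_QD$ with
\[
D^0(s)=\int_0^{s\wedge\tau}g^a_{r,s}*\Big(W_0\,F_\Phi\Big(\frac{\cdot-z}{\sqrt r}\Big)\Big)\D r .
\]
We take
\[
J=J(z):=\int_0^\tau\!\!\int W_0(x)F_\Phi\Big(\frac{x-z}{\sqrt r}\Big)\D x\D r=O(\tau^{3/2}).
\]
Since $|D^0|_0\le C\tau$, also $|D|_0\le C\tau$. With \eqref{e:Lip} this gives $\|Q(s)-Q_0(s)\|_\infty\le C\tau^{1/4}s^{-1/4}$. The norm $\|D^0(s)-J\mathbf g(s)\|_\omega$ is at most $C\tau^{3/2}s^{-1/2}$ for $s\le2\tau$, by bounding the two terms separately. It is at most $C\tau^2s^{-1}$ for $s\ge2\tau$, by \eqref{e:kernel}. In both cases it is at most $C\tau^{7/4}s^{-3/4}$. Hence \eqref{e:point} gives
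\[
u^z(2T)=\bar u^z(2T)+J(z)\Gamma(2T)+O(\tau^{7/4}).
\]
Both $u^z(2T)$ and $\bar u^z(2T)$ lie within $C\sqrt\tau$ of $u^0(2T)$. So, by \eqref{e:der},
\begin{equation}\label{e:split}
\Psi(z)=G(\bar u^z(2T))-\Psi'(0)J(z)+O(h^{63/20}).
\end{equation}

\emph{Step 3: taking differences.} The equation for $\bar u^z$ can be solved on $[\tau,2T]$ alone. By \eqref{e:Phi}, the contraction argument works there for complex $z$ with $|z|\le c\sqrt\tau$. So $z\mapsto G(\bar u^z(2T))$ is holomorphic and bounded on that disc. By Cauchy's estimate, $\Delta_h$ applied to it is $O((h/\sqrt\tau)^{32})=O(h^{16/5})$.

Finally, by scaling, $h^{-3}\Delta_hJ=\int W_0(-hx)\widetilde\Theta(x)\D x$, where $\widetilde\Theta$ is defined by \eqref{e:Theta} with the integral restricted to $r\le\tau/h^2=h^{-1/5}$. We have $\|\Theta-\widetilde\Theta\|_1\le Ch^{29/10}$. Applying $h^{-3}\Delta_h$ to \eqref{e:split} completes the proof.
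\end{proof}

\section{Proof of non-convergence}\label{s:non}

\subsection{The speed of the centring}

The monotonicity used in the next proof goes back to \cite{KPP}; for inhomogeneous media see \cite{Nad} and \cite[Proposition 3.5]{CDO}. Assumption~\ref{a:exp} is not needed here.

\begin{proposition}\label{p:linear}
Let $\|\xi\|<\infty$, and suppose that $M(t)-\tm(t)$ converges in distribution to a random variable $Y$. Then there is $v>0$ such that $\tm(t+s)-\tm(t)\to vs$ as $t\to\infty$, for every $s\in\R$.
\end{proposition}

\begin{proof}
Necessarily $\|\xi\|>0$. By Theorem~\ref{t:tight}, $\tm(t)-m(t)$ is bounded for large $t$. Proposition~\ref{p:key} gives $m(t+s)\le m(t)+C_2(1+s)$ for large $t$. Following one descendant of the maximal particle and using tightness gives $m(t+s)\ge m(t)-C$ for $s\le1$. Thus
\begin{equation}\label{e:incr}
|\tm(t+s)-\tm(t)|\le C\qquad\text{for }s\in[0,1]\text{ and }t\text{ large}.
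\end{equation}

We claim that the support of $Y$ contains a half-line $[z_0,\infty)$. Let $z$ satisfy $P(Y<z)>0$, let $h>0$, and put $y:=\tm(t+1)+z$. Condition on the process at time $t$. If $|M(t)-y|\le R$, then the maximal particle does not branch during $[t,t+1]$ and ends in $[y-h,y)$ with probability at least $c(R,h)>0$. This bound is uniform in $y$, by \eqref{e:khas} and the Cauchy--Schwarz inequality. The other particles evolve independently of it, so
\[
\PPP_0^\xi\big(M(t+1)\in[y-h,y)\big)\ge c(R,h)\Big(\PPP_0^\xi(M(t+1)<y)-\PPP_0^\xi(|M(t)-y|>R)\Big).
\]
Choosing $R$ large and letting $t\to\infty$ gives $P(Y\in[z-h,z])>0$. The claim follows.

Fix $z>z_0+C$, with $C$ as in \eqref{e:incr}, which is not an atom of $Y$. Define $y_t$ by $w^{y_t}(t,0)=P(Y\ge z)$. By the claim, $y_t-\tm(t)\to z$. For $t<t'$, the difference
\[
w^{y_t}(t,\cdot)-w^{y_{t'}}(t',\cdot)=S_t\one_{[y_t,\infty)}-S_t\big[w^{y_{t'}}(t'-t,\cdot)\big]
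\]
vanishes at $0$. By Lemma~\ref{l:sturm} it is non-positive on $(-\infty,0)$ and non-negative on $(0,\infty)$. So $w^{y_t}(t,x)$ is monotone in $t$ for each $x$, and converges to some $f(x)$. By \eqref{e:mckean}, $w^{y_t}(t+s,0)\to S_sf(0)$.

Let $s\in[0,1]$, and suppose that $\tm(t+s)-\tm(t)$ has two limit points $d<d'$. Passing to the limit in $w^{y_t}(t+s,0)=\PPP^\xi_0(M(t+s)\ge y_t)$ along the two subsequences gives
\[
P(Y>z-d')\le S_sf(0)\le P(Y\ge z-d).
\]
So $Y$ gives no mass to $(z-d',z-d)$, which contradicts the claim. Hence the limit exists for $s\in[0,1]$, and therefore for all $s$. It is additive in $s$ and bounded on $[0,1]$, so it equals $vs$. Finally $M(n)/n\to v$ in probability, and $v>0$ by \eqref{e:speed}.
\end{proof}

\subsection{Analyticity of the environment}

\begin{proof}[Proof of Theorem~\ref{t:rigid}]
Let $\xi\le\es$, so that we may assume $0\le\eta\le\es$. Let $v$ be as in Proposition~\ref{p:linear}. We use Lemma~\ref{l:complex} with $V=2v$, and the notation of Section~\ref{s:pert} with $a_0\le v$.

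Choose integers $t_n$ such that $y_n-\tm(t_n)$ is bounded. Then $y_n/t_n\to v$. After passing to a subsequence and adding a constant to the limit variable $Y$, we have
\begin{equation}\label{e:limit}
M(t_n+t+2T)-y_n\ \Longrightarrow\ Y+vt\qquad\text{for every }t\in\R .
\end{equation}

\emph{Step 1: an equation for $\eta$.} For $b\in\R$, $|a|<a_0$ and $f\in\mathcal B$ put
\[
G_n(b,a,f):=\int_{|t|\le\sqrt{t_n}}g_1\Big(t-\frac{b+a}v\Big)\,S_{t_n+t}[f(\cdot-y_n-b)](0)\D t .
\]
For fixed $b$ and large $n$, Lemma~\ref{l:complex} shows that $G_n$ is holomorphic in $(a,f)$ and bounded by $4$. Let $G(b,a,f)$ be the limit along a fixed free ultrafilter. By Montel's theorem on complex lines, it has the same two properties.

For measurable $\zeta:\R\to\C$ with $\|\zeta\|_\infty<\es+1$ define
\[
\Psi_\zeta(b,z):=G\big(b,0,u^z_{0,\zeta(b+\cdot)}(2T)\big).
\]
Let $a$ be real and $u=u^z_{0,\zeta(b+a+\cdot)}$. Then $(s,x)\mapsto u(s,x-a\ell(s))$ solves \eqref{e:E} with parameters $a$ and
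\begin{equation}\label{e:W}
W(s,x)=\zeta\big(b+x+a(1-\ell(s))\big).
\end{equation}
As $\ell(2T)=1$, the definition of $G_n$ gives
\begin{equation}\label{e:shift}
\Psi_\zeta(b+a,z)=G\big(b,a,u^z_{a,W}(2T)\big).
\end{equation}

We now compute $\Psi_\eta$. The function $u_n(s,x):=w^{y_n+b+z}(s,y_n+b+x)$ solves \eqref{e:E} with $a=0$ and $W=\xi(y_n+b+\cdot)$. Let $u:=u^z_{0,\eta(b+\cdot)}$. By \eqref{e:lin}, $0\le F(u)\le\beta\min(u,1-u)\le Ce^{-cx^2}$. Subtracting the two equations, we get
\[
\|u_n(2T)-u(2T)\|_\omega\le C\int|\xi(y_n+b+x)-\eta(b+x)|\,\frac{e^{-cx^2}}{\omega(x)}\D x\longrightarrow0 .
\]
The functions $G_n(b,0,\cdot)$ are uniformly Lipschitz near $u(2T)$. So \eqref{e:limit} and the semigroup property give
\begin{equation}\label{e:eq}
\Psi_\eta(b,z)=\int g_1(t-b/v)P(Y+vt\ge b+z)\D t=E\big[\Phi((Y-z)/v)\big].
\end{equation}
This does not depend on $b$. Put
\[
\pi_\zeta(b):=-\partial_z\Psi_\zeta(b,0),\qquad E_h\zeta(b):=h^{-3}\Delta_h\Psi_\zeta(b,\cdot).
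\]
By \eqref{e:eq}, $\pi_\eta$ is a constant $\pi_0>0$, and $E_h\eta$ is a constant $e_h$.

\emph{Step 2: continuity of $\eta$.} Lemma~\ref{l:expand} gives
\begin{equation}\label{e:wave}
|E_h\zeta(b)-\pi_\zeta(b)\,\Theta_h*\zeta(b)|\le Ch^{1/10}.
\end{equation}
Take $\zeta=\eta$ and average over $b$ in a long interval. The average of $\Theta_h*\eta$ tends to zero, because $\int\Theta=0$. Hence
\begin{equation}\label{e:eh}
|e_h|\le Ch^{1/10},\qquad\|\Theta_h*\eta\|_\infty\le Ch^{1/10}.
\end{equation}
Let $\Pi$ be a Schwartz function such that $\widehat\Pi$ equals $1$ on $[-\frac12,\frac12]$ and is supported in $[-1,1]$. By \eqref{e:elliptic},
\[
\widehat\Lambda(k):=\big(\widehat\Pi(k/2)-\widehat\Pi(k)\big)/\widehat\Theta(k)
\]
defines a Schwartz function $\Lambda$. With the same rescaling as for $\Theta$, we have $\Pi_{h/2}-\Pi_h=\Lambda_h*\Theta_h$. So, with $h_j:=2^{-j}h$,
\begin{equation}\label{e:LP}
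\eta=\Pi_h*\eta+\sum_{j\ge0}\Lambda_{h_j}*\Theta_{h_j}*\eta\qquad\text{a.e.}
\end{equation}
By \eqref{e:eh} the series converges uniformly. After a change on a null set, $\eta$ is therefore uniformly continuous, and $\|\eta-\Pi_h*\eta\|_\infty\le Ch^{1/10}$.

\emph{Step 3: the remainder.} By Lemma~\ref{l:expand}, the quantity $-\partial_zG(b,a,u^z_{a,W}(2T))|_{z=0}$ is a limit of uniformly bounded difference quotients. It is thus holomorphic in $(a,W)$ and bounded uniformly in $b$. It equals $\pi_0$ at $a=0$, $W=\eta(b+\cdot)$. By Cauchy's estimate there is $r_0\in(0,a_0)$ such that its modulus is at least $\pi_0/2$ whenever
\begin{equation}\label{e:r0}
|a|<r_0,\qquad\|W-\eta(b+\cdot)\|_\infty<r_0 .
\end{equation}
For $\|\zeta-\eta\|_\infty<r_0$ define
\[
R_h\zeta:=\Theta_h*\zeta-\frac{E_h\zeta-e_h}{\pi_\zeta}.
\]
Then $R_h\eta=\Theta_h*\eta$, and $|R_h\zeta|\le Ch^{1/10}$ by \eqref{e:wave} and \eqref{e:eh}. For each $b$, the map $\zeta\mapsto R_h\zeta(b)$ is holomorphic. The Schwarz lemma therefore gives
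\begin{equation}\label{e:contr}
\|R_h\zeta-\Theta_h*\eta\|_\infty\le Ch^{1/10}\|\zeta-\eta\|_\infty .
\end{equation}

Let $\sigma\in(0,r_0)$ be so small that $|\eta(x)-\eta(x')|\le r_0/4$ for $|x-x'|\le\sigma$. Let $\mathcal P$ be the set of holomorphic functions $\zeta$ on the strip $\Sigma:=\{x\in\C:|\operatorname{Im}x|<\sigma\}$ which satisfy $|\zeta(x)-\eta(\operatorname{Re}x)|\le r_0/2$ on $\Sigma$. We claim that
\begin{equation}\label{e:ext}
\text{for }\zeta\in\mathcal P,\ R_h\zeta\text{ extends holomorphically to }\Sigma,\text{ with }|R_h\zeta|\le Ch^{1/10},
\end{equation}
where $C$ does not depend on $\sigma$.

Indeed, fix $b\in\R$. For complex $|a|<\sigma$, the potential \eqref{e:W} is holomorphic in $a$ and satisfies \eqref{e:r0}. For $s\le T$ it equals $W_0=\zeta(b+a+\cdot)$. So \eqref{e:shift} extends $E_h\zeta(b+a)$ and $\pi_\zeta(b+a)$ holomorphically to the disc $|a|<\sigma$, with $|\pi_\zeta|\ge\pi_0/2$. Lemma~\ref{l:expand}, applied to $G(b,a,\cdot)$, shows that \eqref{e:wave} remains valid on this disc. The extensions for different $b$ agree on the real line, hence on overlaps. This proves \eqref{e:ext}.

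\emph{Step 4: iteration.} For $\zeta\in\mathcal P$ put
\[
\mathcal T\zeta:=\Pi_h*\eta+\sum_{j\ge0}\Lambda_{h_j}*R_{h_j}\zeta ,
\]
where the convolutions in the sum are taken along horizontal lines. The function $\Pi_h*\eta$ is entire, and its derivative is at most $C/h$ on $\{|\operatorname{Im}x|\le h\}$. By Step 2 and \eqref{e:ext}, if $\sigma\le h$, then $\Pi_h*\eta$ and $\mathcal T\zeta$ are holomorphic on $\Sigma$ and differ from $\eta(\operatorname{Re}x)$ by at most $Ch^{1/10}+C\sigma/h$. By \eqref{e:LP} and \eqref{e:contr},
\[
\sup_\R|\mathcal T\zeta-\eta|\le Ch^{1/10}\sup_\R|\zeta-\eta| .
\]
Choose first $h$ and then $\sigma$ small. Then $\Pi_h*\eta\in\mathcal P$, the map $\mathcal T$ sends $\mathcal P$ to itself, and it at least halves the distance to $\eta$ on $\R$. The iterates $\mathcal T^n(\Pi_h*\eta)$ are uniformly bounded on $\Sigma$ and converge to $\eta$ on $\R$. By Vitali's theorem, $\eta$ extends to a bounded holomorphic function on $\Sigma$.
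\end{proof}

\subsection{Random environments}

\begin{proof}[Proof of Corollary~\ref{c:conj}]
(a) By the Poincar\'e recurrence theorem in $L^1_{\rm loc}(\R)$, for a.e.\ $\xi$ there are $y_n\to\infty$ with $\xi(y_n+\cdot)\to\xi$. By Theorem~\ref{t:rigid} it suffices to show that, with probability one, $\xi$ has no bounded holomorphic extension to a strip.

The event that such an extension exists is shift invariant, so it has probability $0$ or $1$. If it had probability $1$, analytic continuation would make $\xi(k)$ almost surely a measurable function of $(\xi(x))_{x\le0}$. Choose $c$ with $0<\PP(\xi(0)>c)<1$, and let $Z:=\one_{\{\xi(k)>c\}}$. Assumption~\ref{a:env} would give $|Z-\PP(\xi(0)>c)|\le\psi(k)$ a.s. This is impossible for large $k$.

(b) Put $v_*:=\sqrt{2\beta\,\es}$. Fix a typical $\xi$, suppose that $M(t)-\tm(t)$ converges in distribution, and let $v$ be as in Proposition~\ref{p:linear}. We show that both $v\ge v_*$ and $v<v_*$.

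Choose $R$ such that $|M(t)-\tm(t)|\le R$ with probability at least $3/4$ for all large $t$. Let $v'<v_*$, and take $\eps>0$ with $\sqrt{2\beta(\es-\eps)}>v'$. Consider homogeneous BBM with rate $\es-\eps$. By the law of large numbers for its maximum, for every large $s$ there is $L$ such that, with probability at least $3/4$, some particle is beyond $v's$ at time $s$ and has not left $[-L,L]$.

By ergodicity and \eqref{e:incr}, there are arbitrarily large $t$ such that $\xi\ge\es-\eps$ within distance $L+R$ of $\tm(t)$. For these $t$, following the descendants of the maximal particle shows that $M(t+s)\ge\tm(t)-R+v's$ with probability at least $9/16$. So $\tm(t+s)-\tm(t)\ge v's-2R$. Letting $t\to\infty$, then $s\to\infty$, and then $v'\to v_*$, we get $v\ge v_*$.

On the other hand, \eqref{e:lin} and the strong Markov property give, for integers $n\ge1$,
\[
w^n(t,0)\le e^{v_*^2t}\prod_{j=0}^{n-1}Z_j,\qquad Z_j:=E_j\Big[e^{-\beta\int_0^{H_{j+1}}(2\es-\xi(X_s))\D s}\Big].
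\]
The sequence $(\ln Z_j)$ is stationary and bounded. Almost surely $\xi<\es$ on some interval to the left of $j$, so $Z_j<E_j[e^{-\beta\,\es\,H_{j+1}}]=e^{-v_*}$. By Birkhoff's theorem the product equals $e^{-(v_*+c+o(1))n}$ for some $c=c(\xi)>0$. Taking $n=\lfloor v't\rfloor$ with $v'>v_*^2/(v_*+c)$, we find $w^n(t,0)\to0$. Hence $v\le v_*^2/(v_*+c)<v_*$, a contradiction.
\end{proof}

\end{document}
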